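\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Sharp threshold for domain-size control by global feedback in the quintic complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that a global negative feedback holds an oscillating domain at any prescribed fraction of a long interval in the quintic complex Ginzburg-Landau equation. The domain is stable for every feedback strength if the nonvariational coefficient satisfies $0<|c_2|\le0.393\ldots$. This bound cannot be raised.
\end{abstract}

A bistable medium can support a domain of one state inside the other. A global coupling is one way to fix the size of the domain \cite{riecke}, and there is now a rigorous stability theory for a real field coupled to one global variable \cite{emm}. Less is known when one of the states oscillates. Thual and Fauve found stable pulses numerically in the quintic complex Ginzburg-Landau equation \cite{tf}. Its domain wall is known in closed form, and wide pulses have been described by formal asymptotics \cite{vsh,mn}. Existence theorems for fronts \cite{jkp} and the stability theorem of de Mottoni and Schatzman for pulses \cite{ms} require nearly real coefficients. Sinks, at which two wave trains collide, are known to be stable when they are weak \cite{kap,dsss}. Beyn and D\"oding proved nonlinear stability of oscillating fronts under assumptions on the spectrum \cite{bd}. Global feedback has also been used to stabilize solitary pulses \cite{rng}. Sakaguchi proposed to set the size of an oscillating domain by such a feedback \cite{sak}. He estimated the size from the numerically determined point of zero wall velocity, and confirmed it by a simulation.

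We prove that this control works, and we find where it stops working. The coefficients need not be close to a variational or a conservative limit. The model is Eq.~(7) of Ref.~\cite{sak},
\begin{equation}
W_t=W_{xx}-aW+(1+ic_2)|W|^2W-|W|^4W-K\langle|W|^2\rangle W,
\label{model}
\end{equation}
on $0<x<L$ with no-flux boundary conditions. The brackets denote the spatial mean. We put
\[
a_c=\frac3{16}-\frac34c_2^2,\qquad \theta=\frac{4(a_c-a)}{3K},\qquad
c_*=\Bigl(\frac{\sqrt5-1}{8}\Bigr)^{1/2}=0.393\ldots .
\]
Below, $C$ and $\ep$ are positive constants independent of $L$, which may change from line to line.

\medskip\noindent{\bf Theorem.} {\it Let $0<|c_2|\le2/5$, $K>0$ and $0<\theta<1$. The following holds for all sufficiently large $L$.

(i) Equation (\ref{model}) has a solution $W=W_L(x)e^{i\Omega t}$ with $|W_L|^2=3/8$ at exactly one point $x=l$. Outside layers of bounded width at $0$ and $l$, $|W_L|^2$ is close to $3/4$ for $x<l$ and to $0$ for $x>l$. With a constant $l_0$ that depends only on $c_2$,
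\begin{equation}
l=\theta L-l_0+O(e^{-\ep L}),\qquad \Omega=\tfrac34c_2+O(e^{-\ep L}).
\label{size}
\end{equation}

(ii) If $|c_2|\le c_*$, this solution is asymptotically stable in $H^1$ up to a constant phase. The phase mode has the simple eigenvalue $0$, and all other eigenvalues satisfy
\begin{equation}
\re\lambda\le-\frac{2\sqrt3\,K-o(1)}{(1+2K\theta)L}.
\label{rate}
\end{equation}

(iii) If $|c_2|>c_*$, the solution is linearly unstable, except possibly for finitely many values of $c_2$, which do not depend on $a$ or $K$.}
\medskip

The value $a_c$ follows from the known wall, and $c_*$ is the Eckhaus limit of the wave which that wall emits. To our knowledge, the existence of the domain, its stability up to $c_*$ and its instability beyond $c_*$ are new. We first construct the layer at $x=0$. We then exclude unstable modes of this layer and of the wall, and finally join the two and add the feedback. All decimals in the proof are exact or are rounded in the safe direction.

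We measure length in units of $4/\sqrt3$ and time in units of $16/3$, keeping the names $x,t,l,L$. Let $U=2W/\sqrt3$ if $c_2<0$, and let $U$ be its complex conjugate if $c_2>0$. With $q=2|c_2|\le4/5$ and $g=4K$,
\[
U_t=U_{xx}+\bigl[-\alpha+(4-2iq)|U|^2-3|U|^4\bigr]U,\qquad
\alpha=\tfrac{16}3a+g\langle|U|^2\rangle .
\]
The condition $|c_2|\le c_*$ becomes $q^2(1+q^2)\le1$. For $U\propto e^{-i\omega t}$, the variables $s=|U|^2$ and $p+ik=U_x/U$ obey
\begin{equation}
s'=2ps,\qquad p'=k^2-p^2+\alpha-4s+3s^2,\qquad k'=-2pk+2qs-\omega .
\label{ode}
\end{equation}
At $(\alpha,\omega)=(1-q^2,2q)$ the standing wall of Refs.~\cite{vsh,mn} is
\begin{equation}
s=S(x)=\frac1{1+e^{2x}},\qquad p=S-1,\qquad k=q .
\label{wall}
\end{equation}
It joins the plane wave $(s,p,k)=(1,0,q)$ to the zero state $(0,-1,q)$. Both equilibria are hyperbolic. Their eigenvalues are $2,\,-1\pm\sqrt{1-4q^2}$ and $-2,\,2\pm2iq$, respectively.

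The plane wave does not satisfy the no-flux condition, so it must end in a boundary layer, which is half of a sink. We have no formula for this layer, but the following bounds suffice. We write $\sigma=s-1$.

\medskip\noindent{\bf Lemma 1.} {\it At $(\alpha,\omega)=(1-q^2,2q)$, Eq.~(\ref{ode}) has a solution on $x\ge0$ with $p(0)=k(0)=0$ which tends exponentially to $(1,0,q)$. It satisfies $-q^2/20\le\sigma\le0.26$ and $k^2\le1.12q^2$. Wherever $\sigma<0$, it satisfies $k\ge0.9q$.}
\medskip

{\it Proof.} Put $j=s(q-k)/q^2$, $f=s(\sigma-p)/q^2$ and $w=s/q$. Let a dot denote the derivative with respect to $\tau=2qx$. Then
\begin{equation}
\dot\jmath=-f,\qquad \dot f=j-wf-\frac{j^2+f^2}{2w},\qquad \sigma'=2(s\sigma-q^2f).
\label{jf}
\end{equation}
The boundary condition is $j=w$, $f=s\sigma/q^2$. In the slab $-q^2/20\le\sigma\le0.26$ we have $s\ge0.968$ and $w\ge1.21$. While the orbit is in the slab, $(j,f)$ cannot leave the region $\mathcal R$ enclosed by the following six curves.

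(a) The segment $j=1.26/q$, $0\le f\le1/2$. Here $\dot\jmath\le0$.

(b) The segment $f=1/2$, $3/5\le j\le1.26/q$. Here $\dot f=-[(j-w)^2+1/4]/(2w)<0$.

(c) The segment $f=1/5+j/2$, $6/35\le j\le3/5$. Here $\dot f-\dot\jmath/2$ decreases with $w\ge6/5$, since $j^2+f^2<2w^2f$. At $w=6/5$ it equals $-(125j^2-136j+37.6)/240<0$.

(d) The orbit of $\dot\jmath=-f$, $\dot f=j-6f/5$ from $(6/35,2/7)$ to the axis $f=0$. On it $f=\frac27e^{-3\tau/5}\cos(4\tau/5)$, so it ends at $j=-j_1$ with $j_1=\frac8{35}e^{-3\pi/8}<0.0704$. The field (\ref{jf}) has the same $\dot\jmath$ and a smaller $\dot f$.

(e) The lower half of the circle through $(-j_1,0)$ with center $(0.003,0)$, with its bottom cut off by the chord $f=-0.048$. Here $(j^2+f^2)/(2w)<0.0025$. On the circle, the squared distance from the center has derivative $2f[0.003-wf-(j^2+f^2)/(2w)]\le0$. On the chord, $j>-0.053$ and $\dot f>-0.053+0.0576-0.0025>0$.

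(f) The segment $f=0$, $j_1+0.006\le j\le1.26/q$. Here $\dot f=j[1-j/(2w)]>0$.

Since $-0.048\le f\le1/2$ in $\mathcal R$, the derivative $\sigma'$ points strictly outward on both faces of the slab. Moreover, an orbit which has $\sigma<0$ and $j>0.12$ at some point leaves through the lower face. Indeed, as long as $j>0.077$ we have $f\ge0$, so that $\sigma'\le2s\sigma<0$ and $(\sigma-qj)'=2s\sigma<0$. The lower face is therefore reached before $j$ has dropped by $0.043>q/20$.

Now vary $\sigma(0)$ from $0$ to the positive root of $s\sigma=q^2/2$. All these orbits start in the slab and in $\mathcal R$. The first has $\sigma<0$ for small $x>0$ and leaves downward. The last leaves upward, because $\sigma'\ge2s\sigma-q^2$, with strict inequality for small $x>0$. The two kinds of exit define disjoint open sets of initial values, so some orbit never leaves. For it, $k=q(1-j/w)$ gives the stated bounds.

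It remains to show convergence. With $F=q^2f$ and $E=q^4(j^2+f^2)e^{-qj}<0.4$,
\[
(E-\sigma^2/2)'=-4se^{-qj}F^2+2(1+E/s)\sigma F-2s\sigma^2 .
\]
This is negative definite in $(F,\sigma)$, since $(1+E/s)^2<2<8s^2e^{-qj}$. By LaSalle's principle the limit set has $f=\sigma=0$. It is invariant and has $j<2w$, so it also has $j=0$. Hyperbolicity makes the convergence exponential. \hfill$\Box$
\medskip

We perturb a solution to $U(1+r+i\psi)$ and look for modes proportional to $e^{\lambda t}$. With $v=\psi'$ and $\Psi=\lambda\psi$, the linearized equations are
\begin{equation}
\begin{aligned}
\lambda r+b&=r''+2pr'-2kv-(12s^2-8s)r,\\
\Psi&=v'+2pv+2kr'-4qsr,\qquad \Psi'=\lambda v .
\end{aligned}
\label{lin}
\end{equation}
The boundary conditions are $r'=v=0$, and the feedback gives $b=2g\langle sr\rangle$. Treating $\Psi$ as an independent unknown removes the constant phase mode. A nonzero solution at $\lambda=0$ would mean that this mode is not algebraically simple. We regard Eq.~(\ref{lin}) as a first-order system for $\y=\sqrt s\,(r,r',v,\Psi)$. At the plane wave it has a constant matrix $M_\lambda$, whose eigenvalues $\nu$ are the roots of
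\begin{equation}
(\lambda-\nu^2)(\lambda-\nu^2+4)+4q^2\nu(\nu-2)=0 .
\label{disp}
\end{equation}
There it also has the constant solution $b\y_\infty$, where $\y_\infty=(-1,0,0,4q)/(\lambda+4)$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\re\lambda\ge0$ and $b=0$. On the layer of Lemma 1, a solution of Eq.~(\ref{lin}) vanishes if $r'(0)=v(0)=0$ and it decays at an exponential rate greater than $q^2/2$. Equation (\ref{disp}) has two roots on each side of the line $\re\nu=-q^2/2$. If $q^2(1+q^2)\le1$ and $\lambda\ne0$, the two on the right have $\re\nu>0$.}
\medskip

{\it Proof.} We use a weighted energy estimate of the kind familiar for viscous shocks \cite{good}. Define $\psi=-\int_x^\infty v\,dx$, so that $\Psi=\lambda\psi$. Put
\[
X=e^\Gamma(\psi-qr),\qquad R=e^\Gamma r,\qquad \Gamma'=qk/2,\qquad \beta=1+q^2 .
\]
Here and below we write quadratic forms for real arguments; for complex arguments the values on the real and imaginary parts are added. Integration by parts, with $(sk)'=2qs\sigma$ and $k(0)=0$, gives $-\re\lambda\int s(X^2+\beta R^2)dx=\int sQ\,dx$, where
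\begin{align*}
Q={}&X'^2+\beta R'^2+2\beta k(RX'-XR')-12qs\sigma XR\\
&+q^2(\tfrac34k^2+2\sigma)X^2+\beta(12s^2-8s-2q^2\sigma-\tfrac54q^2k^2)R^2 .
\end{align*}
Let $\delta=9q/16$. We add $2(1-\delta)\beta(skXR)'/s$ to $Q$, which does not change the integral. The result is
\[
[X'+(2-\delta)\beta kR]^2+\beta[R'-\delta kX]^2+q^2D_1X^2-4q\sigma D_2XR+\beta D_3R^2,
\]
where
\begin{gather*}
D_1=(\tfrac34-\tfrac{81}{256}\beta)k^2+2\sigma,\qquad D_2=3s-(1-\delta)\beta,\\
D_3=4+(16-2q^2)\sigma+12\sigma^2-[\tfrac54q^2+\beta(2-\delta)^2]k^2 .
\end{gather*}
For $q\le4/5$ we have $D_1\ge0.23k^2+2\sigma$ and $0<D_2\le2.11+3\sigma$. The bracket in $D_3$ is convex in $q$, and its end values show that it is below $4.75$. We must compare $D_1D_3$ with $4\sigma^2D_2^2/\beta$.

If $0\le\sigma\le0.26$, then $D_1\ge2\sigma$ and $D_3>14\sigma+12\sigma^2$, and it suffices to note that $7+6\sigma>(2.11+3\sigma)^2$. If $\sigma<0$, then $n=k^2/q^2$ lies in $[0.81,1.12]$, and
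\[
D_1D_3\ge q^2(0.23n-0.1)(3.54-3.04n)>0.021q^2,\qquad 4\sigma^2D_2^2/\beta<0.018q^2 .
\]
Thus the form in $(X,R)$ is nonnegative everywhere, and it is definite near the plane wave. Hence $X=R=0$ for large $x$, and the solution vanishes.

The same identity at the plane wave, for $X,R\propto e^{i\xi x}$, excludes roots with $\re\nu=-q^2/2$. If it is derived there with $\Gamma=\delta=0$, its integrand is
\[
(X'+2\beta qR)^2+\beta R'^2+4\beta(1-\beta q^2)R^2 .
\]
This excludes imaginary roots $\nu\ne0$ when $\beta q^2\le1$, and the root $\nu=0$ requires $\lambda=0$. The counts follow by continuity from large real $\lambda$, where two roots are near each of $\pm\sqrt\lambda$. \hfill$\Box$
\medskip

The wall has two neutral modes, phase and translation, so an energy estimate cannot apply directly. However, its linearized equation factorizes. With $P=r'-2Sr$, Eq.~(\ref{lin}) on the wall (\ref{wall}) becomes
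\begin{equation}
\begin{aligned}
\lambda r+b+V(S-1)&=P'+(4S-2)P-2qv,& r(0)&=0,\\
\Psi&=v'+2(S-1)v+2qP,\qquad& \Psi'&=\lambda v .
\end{aligned}
\label{front}
\end{equation}
Here we have subtracted from $r$ a multiple of the translation mode $S-1$, in order to make $r(0)=0$. This produces the constant $V$, which we treat as a free unknown. At $\lambda=0$ there is the explicit solution
\begin{equation}
r=\tfrac b2\bigl[x(1-S)+\tfrac12-S\bigr],\quad P=\tfrac b2,\quad v=0,\quad \Psi=qb,\quad V=2b .
\label{static}
\end{equation}
It tends to $b\y_\infty$ as $x\to-\infty$. Thus a static change of the feedback moves the wall without changing the wavenumber that it emits.

\medskip\noindent{\bf Lemma 3.} {\it Let $\re\lambda\ge0$, $b=0$ and $\mu=\min(q,1/2)$. Suppose that a solution $\y$ of Eq.~(\ref{front}) is bounded for $x>0$ and is $O(e^{\eta|x|})$ for $x<0$, with $\eta<\mu^2$. Then $\y=0$ and $V=0$.}
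\medskip

{\it Proof.} We remove the neutral modes by a Darboux transformation. Apply $\partial_x-2S$ to the first equation and $\partial_x$ to the second. Put $u_1=\sqrt S\,P$ and $u_2=-\sqrt S\,v$, and then reverse the direction of $x$, so that $s=S$ obeys $s'=2s(1-s)$. We obtain
\begin{equation}
\begin{aligned}
\lambda u_1&=u_1''-(1+3s^2)u_1-2q[u_2'+(3s-1)u_2],\\
\lambda u_2&=u_2''-(1-s^2)u_2+2q[u_1'+(s-1)u_1].
\end{aligned}
\end{equation}
At $s=0$ the spatial exponents satisfy $(\nu\pm iq)^2=\lambda+(1\pm iq)^2$, so $|\re\nu|\ge\sqrt{1-q^2}\ge3/5$. A bounded solution therefore decays at that end at a rate greater than $1/2$.

Let $\gamma(s)$ be piecewise linear, with the values $\mu^2,0,\mu^2,\mu^2$ at the nodes $s=0,\,0.3,\,0.6,\,1$. Now put $\Gamma'=\gamma$ and $\beta=1+\mu^2$. The functions $X=e^{-\Gamma}u_2$ and $Y=e^{-\Gamma}(u_1+\mu u_2)$ decay exponentially at both ends. With $m=2q\mu(1-s-\gamma)$, they satisfy $-\re\lambda\int(X^2+Y^2/\beta)dx=\int Q\,dx$, where
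\begin{align*}
Q={}&X'^2+Y'^2/\beta+2q(YX'-XY')+4s(q-\mu s)XY/\beta\\
&+(1-s^2-m-\gamma^2)X^2+(1+3s^2+m-\gamma^2)Y^2/\beta .
\end{align*}
We show that $\int Q\,dx>0$ for every nonzero pair $(X,Y)$ in $H^1$. Adding the derivative $(h_1X^2+2h_2XY+h_3Y^2/\beta)'$ turns $Q$ into
\[
[X'+h_1X+(q+h_2)Y]^2+[Y'+h_3Y-\beta(q-h_2)X]^2/\beta+E_1X^2+2E_2XY+E_3Y^2/\beta,
\]
where
\begin{align*}
E_1&=1-s^2-m-\gamma^2+h_1'-h_1^2-\beta(q-h_2)^2,\\
E_2&=2s(q-\mu s)/\beta+h_2'-h_1(q+h_2)+h_3(q-h_2),\\
E_3&=1+3s^2+m-\gamma^2+h_3'-h_3^2-\beta(q+h_2)^2 .
\end{align*}
It suffices to choose the functions $h_i$ so that, for $0<s<1$,
\begin{equation}
E_1>0,\qquad E_1E_3>\beta E_2^2 .
\label{cone}
\end{equation}

For $q\le1/2$ take $h_1=h_3=0$ and $h_2=q$. Then $E_1>(1-s)/2$, $E_3\ge2s^2+(s-1/4)^2$ and $\beta E_2^2\le s^2(1-s)^2$. So Eq.~(\ref{cone}) holds.

For $q=4/5$ take the $h_i$ piecewise linear in $s$, with the nodal values
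\[
\begin{array}{c|rrrr}
s&0&0.3&0.6&1\\ \hline
h_1&-0.05&0.04&0.45&0.33\\
h_2&0.29&0.20&0.60&0.70\\
h_3&-0.10&-0.28&0.22&0.75
\end{array}
\]
Since $h_i'=2s(1-s)\,dh_i/ds$, the $E_i$ are quadratic in $s$ between nodes. Let $\zeta$ run linearly from $0$ to $1$ across such an interval. Then $(E_1,E_2,E_3)=(1-\zeta)^2B_0+2\zeta(1-\zeta)B_1+\zeta^2B_2$, with the exact coefficients
\[
\begin{array}{cc|lll}
s&&E_1&E_2&E_3\\ \hline
&B_0&0.009875&0.0035&0.042375\\
{[0,\,0.3]}&B_1&0.1295&0.0038&0.0095\\
&B_2&0.0244&-0.022&0.2496\\ \hline
&B_0&0.4724&0.664&1.2016\\
{[0.3,\,0.6]}&B_1&1.05&0.937&1.0916\\
&B_2&0.861&0.534&0.4391\\ \hline
&B_0&0.061&0.014&0.2751\\
{[0.6,\,1]}&B_1&0.084&0.1615&0.4375\\
&B_2&0.0161&0.06&0.3625
\end{array}
\]
Every row satisfies Eq.~(\ref{cone}) with $\beta=5/4$. That condition defines a convex set, so it holds for all $s$.

For $1/2\le q\le4/5$, the quantities $\mu,\beta,\gamma$ are fixed and $Q$ is affine in $q$. Positivity at the two ends therefore implies positivity in between.

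Hence $P=v=0$ in all cases. Then $r$ is a multiple of $S-1$, and $r(0)=0$ gives $r=\Psi=V=0$. \hfill$\Box$
\medskip

We now prove part (i) by the usual method of gluing orbits at hyperbolic equilibria \cite{lin}. Fix $l$ with $l/L$ near $\theta$. We solve Eq.~(\ref{ode}) for $(s,p,k,\alpha,\omega)$ under the five conditions $s(l)=1/2$ and $p=k=0$ at both ends. An approximate solution at $(\alpha,\omega)=(1-q^2,2q)$ is made of three pieces. They are the layer of Lemma 1, the wall centered at $l$, and the tail
\[
s=0,\qquad p+ik=-\kappa\tanh\kappa(L-x),\qquad \kappa=1-iq .
\]
Joining them smoothly at $l/2$ and $(l+L)/2$ leaves a residual $O(e^{-\ep L})$.

The linearization of this boundary value problem has index zero. We claim that its inverse is bounded in the supremum norm, uniformly in $L$. Otherwise there are variations $(\delta s,\delta p,\delta k,\delta\alpha,\delta\omega)$ of norm one whose residuals tend to zero as $L\to\infty$. After any translation in $x$, a subsequence converges locally to a bounded solution of a limiting linear problem. We show that all these limits vanish, which contradicts the normalization.

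At the wall, put $r=\delta s/(2S)$, $v=\delta k$, $b=\delta\alpha$ and $\Psi=-\delta\omega$. Then $r'=\delta p$, and we have a solution of Eq.~(\ref{front}) with $\lambda=V=0$ and bounded $\y$. By Lemma 3 it equals the solution (\ref{static}). So $b=0$, the limit vanishes, and $\delta\alpha,\delta\omega\to0$. At the layer, a bounded limit decays with the exponents $-1\pm\sqrt{1-4q^2}$ and vanishes by Lemma 2. At the tail, $\delta s'=2p\,\delta s$ has no nonzero solution bounded toward the left. The two conditions at $x=L$ then give $\delta p=\delta k=0$. At the two equilibria, hyperbolicity excludes nonzero bounded solutions. This proves the claim.

The contraction principle gives an exact solution within $O(e^{-\ep L})$ of the approximate one, and it depends continuously on $l$. It has $s>0$, because $s'=2ps$. It also has
\[
\int_0^Ls\,dx=l+m_0+O(e^{-\ep L}),
\]
where $m_0=\int_0^\infty\sigma\,dx$ is evaluated on the layer. The remaining equation $\alpha=\frac{16}3a+g\langle s\rangle$ reads $l=\theta L-m_0+O(e^{-\ep L})$, and the intermediate value theorem solves it. In the original units this is Eq.~(\ref{size}), with $l_0=4m_0/\sqrt3$.

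We next prove part (ii). Let $\Lambda=2g/(1+g\theta/2)$. Consider any sequence of nonzero solutions of Eq.~(\ref{lin}), including the feedback, with $L\to\infty$ and $\re\lambda\ge-\Lambda/L$. We show that $L\lambda\to-\Lambda$.

The eigenvalues are bounded, since the linearized operator for $U$ is $\partial_x^2$ plus an operator bounded on $L^2$ uniformly in $L$. Replace $r$ by $r+d\,[S(x-l)-1]$, with $d$ chosen so that the new $r$ vanishes at $l$, and put $V=\lambda d$. The feedback relation becomes
\begin{equation}
b=2g\langle sr\rangle-[g+o(1)]\,d/L .
\label{fb}
\end{equation}
Normalize by $\sup|\y|+|b|+|V|=1$. Then $d=O(L)$ by Eq.~(\ref{fb}). Hence $\y$ satisfies Eq.~(\ref{lin}) with $b+V[S(x-l)-1]$ in place of $b$, and the boundary conditions, up to exponentially small errors. Along a subsequence, $(\lambda,b,V)\to(\lambda_*,b_*,V_*)$ with $\re\lambda_*\ge0$. Also $\y(l+x)$ converges locally to a bounded solution of Eq.~(\ref{front}).

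On $[0,l]$, the difference $\z=\y-b\y_\infty$ obeys
\[
\z'=M_\lambda\z+O(e^{-\ep x}+e^{-\ep(l-x)}).
\]
By Lemma 2, two eigenvalues of $M_\lambda$ have $\re\nu<-q^2/2$. If $\lambda_*\ne0$, the other two have real parts bounded away from zero and positive. If $\lambda_*=0$, they are simple and close to $2$ and $0$. The small one is analytic in $\lambda$ and has $\re\nu\ge0$ for $\re\lambda\ge0$, so here $\re\nu\ge-C/L$. In both cases, backward propagation of these two modes over a distance at most $L$ is uniformly bounded. We integrate them backward from $l-T$, and we integrate the first two modes forward from $0$. For any fixed $T>0$ this gives
\begin{equation}
|\z(x)|\le C\bigl(e^{-\ep x}+e^{-\ep T}+|\z(l-T)|\bigr),\qquad 0\le x\le l-T,
\label{est}
\end{equation}
with $C$ independent of $T$.

Far to the right of the wall, every local limit of $\y$ vanishes. To see this, let $U_0=e^{-\kappa x}$ on the line, or $U_0=\cosh\kappa x$ on $x\le0$ for the limit at the right end. Write the limit as $|U_0|(r,r',v,\Psi)$. Then $v$ and $\Psi$ are $O(e^x)$, and $\psi=\int_{-\infty}^xv\,dx$ satisfies $\Psi=\lambda\psi$. The function $u=U_0(r+i\psi)$ is a bounded solution of $u''=(\lambda_*+\kappa^2)u$, with $u'(0)=0$ in the second case. Since $\re(\lambda_*+\kappa^2)\ge1-q^2>0$, it vanishes. The same holds for $\bar U_0(r-i\psi)$.

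It follows that $b_*\ne0$. Otherwise Lemma 3 shows that $V_*=0$ and that the limit at the wall vanishes. By Eq.~(\ref{est}), the limit at the layer then decays exponentially. By Lemma 2 its rate exceeds $q^2/2$, and it vanishes as well. Equation (\ref{est}) now gives $\sup|\y|\to0$, contrary to the normalization.

Furthermore, $\z\to0$ at points of $[0,l]$ whose distance from both ends tends to infinity. For $\lambda_*\ne0$ this holds because $M_{\lambda_*}$ is hyperbolic. For $\lambda_*=0$, Lemma 3 identifies the limit at the wall with the solution (\ref{static}), which tends to $b_*\y_\infty$; we let $L\to\infty$ and then $T\to\infty$ in Eq.~(\ref{est}). In both cases $\langle sr\rangle\to-\theta b_*/(\lambda_*+4)$, and Eq.~(\ref{fb}) yields
\begin{equation}
\frac{gd}L\to-b_*\Bigl(1+\frac{2g\theta}{\lambda_*+4}\Bigr).
\end{equation}
The bracket has real part greater than $1$, so $|d|\to\infty$. Since $V=\lambda d$ is bounded, $\lambda_*=0$. Equation (\ref{static}) then gives $V_*=2b_*$, and therefore $L\lambda=V/(d/L)\to-\Lambda$.

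This proves that $0$ is a simple eigenvalue, and it gives Eq.~(\ref{rate}) in the original units. In the rotating frame, our solution and its phase shifts form a circle of equilibria of a semilinear parabolic equation. Such a curve is asymptotically stable with asymptotic phase if $0$ is a simple eigenvalue and the rest of the spectrum lies in $\re\lambda<0$ \cite{psz}. Part (ii) follows.

Beyond the Eckhaus limit, disturbances emitted by the wall grow as they cross the domain. Periodic boundary conditions turn such a convective instability into a global one \cite{ss}. We prove part (iii) by showing that the feedback has the same effect. Near $\lambda=0$, the small root $\nu(\lambda)$ of Eq.~(\ref{disp}) satisfies
\begin{equation}
\lambda=2q^2\nu+(1-q^2-q^4)\nu^2+O(\nu^3).
\label{small}
\end{equation}
Let $\e(\lambda)$ be its eigenvector, with third component $1$. Its first component has $e_1(0)=-q/2$.

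For small $|\lambda|$ we need two solutions, both analytic in $\lambda$. The first, $\y_B$, solves Eq.~(\ref{lin}) on the layer, with $b=0$ and the no-flux condition. The second, $\y_W$, solves Eq.~(\ref{front}) with $b=1$ and decays as $x\to+\infty$. They are specified by
\begin{align*}
\y_B&=\e\,e^{\nu x}+O(e^{-\ep x})&&(x\to+\infty),\\
\y_W&=\y_\infty+\rho(\lambda)\,\e\,e^{\nu x}+O(e^{x})&&(x\to-\infty).
\end{align*}
For $\y_B$, the amplitudes of the two decaying modes are fixed by the two boundary conditions. For $\y_W$, two amplitudes at each end and $V$ are fixed by four matching conditions and $r(0)=0$. These linear systems are nonsingular at $\lambda=0$ by Lemmas 2 and 3, and hence also nearby.

The coefficient $\rho$ measures the wave which the wall emits in response to the feedback. Equation (\ref{static}) gives $\rho(0)=0$. We claim that $\rho'(0)\ne0$ for all but finitely many $q$. Suppose that $\rho'(0)=0$, and differentiate Eq.~(\ref{front}) with respect to $\lambda$ at $0$, marking the derivatives by a subscript $\lambda$. Then $v_\lambda\to0$ and $P_\lambda\to-1/8$ as $x\to-\infty$, and $\Psi_\lambda=-q/4$. The function $u=-Sv_\lambda/q$ has $u'=2S(P_\lambda+1/8)$. It tends to zero at both ends and solves
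\begin{equation}
u''+2Su'+4q^2u=(x-x_0)S(1-S),\qquad x_0=2V_\lambda .
\label{emit}
\end{equation}

For $q>0$ and any $x_0$, Eq.~(\ref{emit}) has exactly one solution that decays at $-\infty$. It is $O(|x|e^{2x})$ there, and it extends analytically to $q=0$. As $x\to+\infty$ it approaches $C_1\cos2qx+C_2\sin(2qx)/(2q)$. The $C_i$ are affine in $x_0$. They are analytic in $q$ near $[0,4/5]$, because $S$ converges exponentially. They can vanish simultaneously only if the $2\times2$ determinant of their coefficients vanishes. At $q=0$, Eq.~(\ref{emit}) reads
\[
[(1-S)u']'=(x-x_0)S(1-S)^2 .
\]
Thus $C_2$ is the integral of the right side, and it vanishes for exactly one $x_0$. For this $x_0$ we have $u'<0$ everywhere, so $C_1<0$. The determinant is therefore nonzero at $q=0$ and has finitely many zeros in $[0,4/5]$. This proves the claim.

Take $q$ outside this finite set, with $q^2+q^4>1$, and fix $\eta>0$ much smaller than $\ep$. Choose $\xi_0$ with $0<\xi_0\ll\eta$, and define $\lambda_0$ by $\nu(\lambda_0)=i\xi_0$. By Eq.~(\ref{small}), $\re\lambda_0>0$. For $\lambda$ near $\lambda_0$ we solve Eq.~(\ref{lin}) on $[0,L]$ with $b=1$ prescribed. We split off the translation mode as before; now $d=V/\lambda$.

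This problem is uniformly invertible in the norm $\sup e^{\eta\min(x-l,0)}|\y|+|V|$, by the compactness argument of part (i). Indeed, $M_\lambda+\eta$ is hyperbolic, the limits at the layer and at the wall vanish by Lemmas 2 and 3, and those to the right of the wall vanish as in part (ii). The function
\[
\y_W(x-l)+\rho\,e^{-\nu l}\,[\y_B(x)-\e\,e^{\nu x}]
\]
solves the problem with residual $O(e^{-\ep x}+e^{-\ep L})$. So it differs from the exact solution by $O(e^{-\eta\min(x,l)})$. Integration gives
\[
\int_0^Lsr\,dx=-\frac l{\lambda+4}+\rho He^{-\nu l}+O(1),\qquad
H=-\frac{e_1}\nu+\int_0^\infty\bigl(\sqrt s\,y_{B,1}-e_1e^{\nu x}\bigr)dx,
\]
where the last integral is taken on the layer. Since $H$ has a pole at $\lambda=0$ and $\rho$ has a simple zero there, $\rho H\ne0$ at $\lambda_0$ if $\xi_0$ is small.

The number $\lambda$ is an eigenvalue when $1=2g\langle sr\rangle$, that is, when
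\begin{equation}
1+\frac{2g\theta}{\lambda+4}-\frac{2g}L\,\rho He^{-\nu l}+O(1/L)=0 .
\label{char}
\end{equation}
Put $\nu=i\xi_L+(\zeta-\ln L)/l$, where $\xi_L\to\xi_0$ and $\xi_Ll$ is a multiple of $2\pi$. The left side of Eq.~(\ref{char}) is analytic in $\zeta$. It converges locally uniformly to $A_1-A_2e^{-\zeta}$, with nonzero constants $A_1$ and $A_2$. This limit has zeros, so Hurwitz's theorem gives eigenvalues that tend to $\lambda_0$. This proves part (iii).

Reflection at $x=0$ gives a domain in the middle of a periodic or no-flux interval. For $|c_2|\le c_*$ it is stable against symmetric perturbations. The simulation of Ref.~\cite{sak} has this symmetry and uses $c_2=0.4$, $a=0.01$, $K=0.12$ and $L=400$. For these values $a_c=0.0675$ and $\theta L\approx255.6$, while that paper measured about $0.0678$ and $257$. The value $c_2=0.4$ lies just above $c_*$. This does not conflict with the simulation, because part (iii) concerns sufficiently large $L$, and we have not estimated how large.

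In summary, a global feedback of any strength fixes the size of an oscillating domain in a long system, and the size obeys Eq.~(\ref{size}) with an exponentially small error. The domain is stable throughout the range $0<|c_2|\le c_*$ in which the wave inside it is stable. Beyond this range the feedback returns the amplified disturbances to the wall and destabilizes the domain. We have not excluded the finitely many exceptional values in part (iii). Asymmetric perturbations of a centered domain and the localized spiral of Ref.~\cite{sak} also remain open.

\end{document}
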